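\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Large sum-free sets in groups of type III: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group such that every prime dividing $|G|$ is
$1$ modulo $3$. Balasubramanian and Prakash described the sum-free subsets
of $G$ of largest and of nearly largest size, starting from a structure
theorem of Green and Ruzsa. We give a short proof of their results, under a
weaker hypothesis, in which the only theorem quoted is Kneser's. The formula
of Green and Ruzsa for the largest size is obtained along the way.
\end{abstract}

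\section{Introduction and statement of results}\label{sintro}

A subset $A$ of a finite abelian group $G$ is \emph{sum-free} when $A+A$ is
disjoint from $A$. It is \emph{maximal} when no larger sum-free set contains
it. We write $\alpha(A)=|A|/|G|$ for its density, and $\mu(G)$ for the
greatest density of a sum-free subset of $G$. Our subject is the following
question.

\begin{Q}\label{q}
What does a sum-free set $A$ look like when $\alpha(A)$ is equal to, or
close to, $\mu(G)$?
\end{Q}

\begin{defi}
A nontrivial finite abelian group is of \emph{type III} if each prime
dividing its order is $1$ modulo $3$.
\end{defi}

For the other groups $\mu(G)\ge\frac13$, and its value was found by Diananda
and Yap~\cite{DY}. Among groups of type III, the largest sum-free sets were
described by Rhemtulla and Street~\cite{RS} for elementary abelian groups
and by Yap~\cite{Yap} for cyclic groups. Green and Ruzsa~\cite{GR} determined
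$\mu(G)$ for all groups of type III. Balasubramanian and Prakash~\cite{BP}
then answered Question~\ref{q} for these groups; a later version of their
work, joint with Ramana, is~\cite{BPR}.

From now on $G$ is of type III, with order $n$ and exponent $m=6k+1$. Every
divisor of $n$ is $1$ modulo $6$, so it is either $1$ or at least $7$. We use
$[a,b]$ both for the set of integers from $a$ to $b$ and for its image in
$\Z/m\Z$, and we put
\[
W=[2k,4k+1]\subset\Z/m\Z .
\]
Note that $W=-W$.

\begin{defi}
A \emph{direction of order $q$} is a surjective homomorphism
$f:G\to\Z/q\Z$. Given $A\subset G$ and a direction $f$, we put
\[
\alpha_i=\frac qn\,|A\cap f^{-1}(i)|\quad(i\in\Z/q\Z),
\qquad D=f(A)\cup -f(A).
\]
\end{defi}

The main theorem is the following.

\begin{thm}\label{main}
Let $A\subset G$ be sum-free, and suppose that
\[
\alpha(A)>\frac{2k}{m}-\min\Bigl(10^{-4},\frac1m\Bigr).
\]
Then there is a direction $f$ of order $m$ such that
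\begin{equation}\label{inW}
A\subset f^{-1}(W).
\end{equation}
Moreover $\delta=2k-m\alpha(A)$ is nonnegative, and any such $f$ has the
following properties.
\begin{enumerate}
\item $\alpha_i\ge1-\delta$ for every $i\in[2k+2,4k-1]$.
\item $\alpha_{2k}+\alpha_{4k}\ge1-\delta$.
\item $\alpha_{4k+1}+\alpha_{2k+1}\ge1-\delta$.
\item If $A$ is maximal, it contains $f^{-1}([2k+2,4k-1])$.
\end{enumerate}
\end{thm}

Since $[2k+1,4k]$ is sum-free in the quotient $\Z/m\Z$ of $G$, the inequality
$\delta\ge0$ gives the Green--Ruzsa formula $\mu(G)=2k/m$. Thus
$\delta=m(\mu(G)-\alpha(A))$. In~\cite{BP} the theorem is proved with the
smaller quantity $\min(2^{-23},\frac5{42m})$ in place of
$\min(10^{-4},\frac1m)$. The term $\frac1m$ is best possible
(Section~\ref{srem}).

To describe the largest sets, let $f$ be a direction of order $m$ with kernel
$S$. Any element of $f^{-1}(1)$ generates a complement of $S$. Fix any
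complement and identify it with $\Z/m\Z$ by means of $f$, so that
$G=S\times\Z/m\Z$. For $X,Y\subset S$ put
\begin{align*}
A(X,Y)={}&\bigl(S\times[2k+2,4k-1]\bigr)\cup\bigl(X\times\{2k\}\bigr)
\cup\bigl((X+X)^c\times\{4k\}\bigr)\\
&\cup\bigl(Y\times\{4k+1\}\bigr)\cup\bigl((Y+Y)^c\times\{2k+1\}\bigr),
\end{align*}
where $Z^c$ means $S\setminus Z$.

\begin{thm}\label{class}
Let $A\subset G$ be sum-free of density $\mu(G)$, and let $f$ be as in
Theorem~\ref{main}. Then, for some subgroup $J$ of $S$ and some $b\in S$, one
of the following is true.
\begin{enumerate}
\item $A=A(\emptyset,\emptyset)=f^{-1}([2k+1,4k])$.
\item $A$ or $-A$ equals $A(J+b,\emptyset)$.
\item $A=A(J+b,J-b)$.
\end{enumerate}
Conversely, all these sets are sum-free of density $\mu(G)$.
\end{thm}

The proofs in~\cite{BP} and~\cite{BPR} have three stages. They first quote
Proposition~7.2 of~\cite{GR}, which places $A$ over the middle two thirds of
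a cyclic quotient and is the hard step in the determination of $\mu(G)$. They
then reduce to a largest sum-free subset of $\Z/m\Z$. Finally they classify
such subsets by a long case analysis. We use neither that proposition, nor
the value of $\mu(G)$, nor any earlier classification. Apart from
orthogonality of characters we need only the following
(see~\cite[Chapter~4]{Nath}).

\begin{thm}[Kneser]\label{kneser}
If $X,Y$ are nonempty subsets of a finite abelian group and
$H=\{h:h+X+Y=X+Y\}$ is the stabiliser of $X+Y$, then
$|X+Y|\ge|X|+|Y|-|H|$.
\end{thm}

\section{An outline of the proof}

The work lies in proving~\eqref{inW}. For $m>7$ there are three steps.
\begin{enumerate}
\item We find a direction in which the density of $D$ is less than twice that
of $A$ (Section~\ref{sfibre}). This is much weaker than the conclusion of
Green and Ruzsa, and two averaging arguments suffice for it.
\item We take such a direction of least order. Using the symmetry $D=-D$, we
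show that its order is $m$ and that $|D\cup(D+x)|\le2k+3$ for some $x\ne0$
(Section~\ref{sorder}).
\item After a dilation $D$ then consists of at most three intervals, and
multiplication by $1$, $2$ or $3$ carries it into $W$
(Section~\ref{scyclic}).
\end{enumerate}
The case $m=7$ is treated in Section~\ref{sseven}, and the two theorems are
deduced in Section~\ref{sgeneral}.

Several ideas are borrowed. The choice of character in Lemma~\ref{special},
and its use together with inequalities between the $\alpha_i$, come
from~\cite[Section~7]{GR}. Integration over level sets is familiar from proofs
of the Brunn--Minkowski inequality. Lemma~\ref{atom} adapts Hamidoune's
isoperimetric method~\cite{Ham}, in which a $2$-atom is a subgroup or a Sidon
set~\cite[Corollary~9]{HSZ}; we restrict it to sets with a centre of
symmetry, where a Sidon set has at most two elements. The plan of finding a
translate which nearly coincides with a sum-free set goes back to~\cite{RS}.
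The deductions in Section~\ref{sgeneral} are essentially those of~\cite{BP}.

\section{A direction with a large fibre}\label{sfibre}

Until the end of Section~\ref{sseven}, $A$ satisfies the hypothesis of
Theorem~\ref{main} and $\alpha=\alpha(A)$. Let $\kappa\le\frac17$ be the
reciprocal of the least prime dividing $n$.

\begin{lem}\label{triple}
Let $K$ be a subgroup or a quotient of $G$, and let $X,Y,Z\subset K$ satisfy
$(X+Y)\cap Z=\emptyset$. If one of the three sets is nonempty, the sizes of
the other two add up to at most $|K|$. If all three are nonempty, then
$|X|+|Y|+|Z|\le(1+\kappa)|K|$.
\end{lem}

\begin{proof}
If $z\in Z$, then $X$ and $z-Y$ are disjoint. If $x\in X$, then $x+Y$ and $Z$
are disjoint, and likewise with $X$ and $Y$ exchanged. If all three sets are
nonempty, $X+Y$ is neither empty nor $K$. Its stabiliser is then a proper
subgroup, of size at most $\kappa|K|$, and Theorem~\ref{kneser} gives
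$|K|-|Z|\ge|X+Y|\ge|X|+|Y|-\kappa|K|$.
\end{proof}

Let $f$ be any direction, and let $f(x)=i$, $f(y)=j$. Applying the lemma to
the intersections of $\ker f$ with $A-x$, $A-y$ and $A-x-y$, we obtain two
rules.
\begin{itemize}
\item[(F1)] If one of $\alpha_i,\alpha_j,\alpha_{i+j}$ is positive, the other
two add up to at most $1$.
\item[(F2)] If all three are positive, they add up to at most $1+\kappa$.
\end{itemize}
By (F1),
\begin{equation}\label{diff}
\alpha_i+\alpha_j\le1\quad\text{whenever } i-j\in D.
\end{equation}
Call the fibre over $i$ \emph{large} if $\alpha_i>\frac12$. If no fibre is
large, the conclusion of (F2) also holds when one of the terms vanishes, so
in that case
\begin{equation}\label{flat}
\alpha_i+\alpha_j+\alpha_{i+j}\le1+\kappa\quad\text{for all } i,j.
\end{equation}

\begin{lem}\label{special}
There is a direction of order $q\ge7$ for which
\[
\lambda:=-\frac1q\sum_i\alpha_i\cos\frac{2\pi i}q\ \ge\
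\frac{\alpha^2}{1-\alpha}.
\]
\end{lem}

\begin{proof}
For a character $\chi$ of $G$ put
$\widehat A(\chi)=\frac1n\sum_{a\in A}\chi(a)$. The number of solutions of
$x+y=z$ in $A$ is $n^2\sum_\chi|\widehat A(\chi)|^2\widehat A(\chi)$, and it
is zero. From this and Parseval's identity,
\[
\sum_{\chi\ne1}|\widehat A(\chi)|^2\operatorname{Re}\widehat A(\chi)
=-\alpha^3,\qquad
\sum_{\chi\ne1}|\widehat A(\chi)|^2=\alpha(1-\alpha).
\]
Hence $\operatorname{Re}\widehat A(\chi)\le-\alpha^2/(1-\alpha)$ for some
$\chi\ne1$. If $\chi$ has order $q$, the formula
$\chi(x)=\exp(2\pi\sqrt{-1}\,f(x)/q)$ defines the required direction $f$.
\end{proof}

\emph{From here to the end of Section~\ref{scyclic} we assume $m>7$.} Then
\begin{equation}\label{size}
\alpha>0.307\qquad\text{and}\qquad 2\alpha>\tfrac12+\kappa .
\end{equation}
Indeed, if $7\nmid m$, then $\kappa\le\frac1{13}$ and
$\alpha>\frac4{13}-10^{-4}>0.307$. If $7\mid m$, then $m\ge49$ and
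$\alpha>\frac{16}{49}-10^{-4}>0.326$.

\begin{lem}\label{large}
The direction of Lemma~\ref{special} has a large fibre.
\end{lem}

\begin{proof}
The weights $w_i=1-\cos(2\pi i/q)$ are nonnegative, and
\[
\frac1q\sum_iw_i=1,\qquad \frac1q\sum_iw_i\alpha_i=\alpha+\lambda,\qquad
\frac1q\sum_{i+j=s}w_iw_j=1+\frac12\cos\frac{2\pi s}q .
\]
Suppose no fibre is large. Multiplying~\eqref{flat} by $w_iw_j/q^2$ and
summing over $i,j$, we get
\[
2(\alpha+\lambda)+\bigl(\alpha-\tfrac12\lambda\bigr)\le1+\kappa
<\tfrac12+2\alpha .
\]
So $\alpha+\frac32\lambda<\frac12$. This is false, because $\alpha>0.307$ and
$\lambda\ge\alpha^2/(1-\alpha)>0.13$.
\end{proof}

\begin{defi}
A direction of order $q$ is \emph{narrow} if $|D|<2\alpha q$.
\end{defi}

\begin{prop}\label{narrow}
A direction with a large fibre is narrow.
\end{prop}

\begin{proof}
Let $\rho=\alpha_r>\frac12$ be the greatest of the $\alpha_i$, and put
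$\beta_i=\min(\alpha_i,1-\rho)$. For every $i$ we have
$\beta_i+\beta_{i+r}\le1+\kappa-\rho$. This follows from (F2) if both terms
are positive, and is clear otherwise. Hence
\begin{equation}\label{low}
2\sum_i\beta_i\le(1+\kappa-\rho)q .
\end{equation}
Suppose that $|D|\ge2\alpha q$, and put $L_t=\{i:\alpha_i>t\}$. For
$1-\rho<t<\rho$ both $L_t$ and $L_{1-t}$ contain $r$, and the difference set
$L_t-L_{1-t}$ misses $D$ by~\eqref{diff}. Lemma~\ref{triple}
and~\eqref{size} give $|L_t|+|L_{1-t}|\le(1+\kappa)q-|D|<q/2$. Therefore
\[
2\sum_i(\alpha_i-\beta_i)=\int_{1-\rho}^{\rho}
\bigl(|L_t|+|L_{1-t}|\bigr)\,dt\le\bigl(\rho-\tfrac12\bigr)q .
\]
Adding this to~\eqref{low} gives $2\alpha\le\frac12+\kappa$, which
contradicts~\eqref{size}.
\end{proof}

\section{Order of a narrow direction}\label{sorder}

We have shown that narrow directions exist. Fix one, $f$, whose order $q$ is
least. If $H$ is a nontrivial subgroup of $\Z/q\Z$, then $f$ followed by
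reduction modulo $H$ is not narrow. That is,
\begin{equation}\label{minimal}
|D+H|\ge2\alpha q>\bigl(\tfrac12+\kappa\bigr)q
\qquad\text{for every subgroup } H\ne\{0\}.
\end{equation}

Put $h_i=\frac12(\alpha_i+\alpha_{-i})$. This is an even function with values
in $[0,1]$, support $D$ and sum $\alpha q$. Applying~\eqref{diff} to $(i,-j)$
and to $(-i,j)$ gives
\begin{equation}\label{sum}
h_i+h_j\le1\quad\text{whenever } i+j\in D .
\end{equation}
Since $f$ is narrow, $h_i=h_{-i}>\frac12$ for some $i$, and so $0\notin D$.
As $q$ is odd, every subset of $D$ closed under negation therefore has even
size.

\begin{defi}
A set $B\subset\Z/q\Z$ is \emph{centred} if $B=c-B$ for some $c$. A pair
$(B,C)$ is \emph{admissible} if $B$ and $C$ are centred, each has at least
two elements, and $B+C$ misses $D$. Its \emph{size} is $|B|+|C|$.
\end{defi}

\begin{lem}\label{pair}
There is an admissible pair of size at least $2\lceil\alpha q\rceil$.
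\end{lem}

\begin{proof}
Put $U_t=\{i:h_i>t\}$. Since $\int_0^1(|U_t|+|U_{1-t}|)\,dt=2\alpha q$, there
is $t\in(0,1)$ with $|U_t|+|U_{1-t}|\ge2\alpha q>|D|$. Both sets lie in $D$,
so neither is empty. Both are closed under negation, so they are centred and
of even size. Their sumset misses $D$ by~\eqref{sum}.
\end{proof}

\begin{lem}\label{atom}
Among the admissible pairs $(B,C)$ of greatest size there is one with
$|B|=2$.
\end{lem}

\begin{proof}
Among these pairs choose one with $|B|$ least. Then $|B|\le|C|$.

The stabiliser $H$ of $B$ is trivial. Indeed, $B+C$ misses $D+H$, so
$|B|+|C|+|D+H|\le(1+\kappa)q$ by Lemma~\ref{triple}. If $H$ were nontrivial,
Lemma~\ref{pair} and~\eqref{minimal} would make the left side at least
$4\alpha q>(1+2\kappa)q$.

Suppose that $|B|\ge3$, and let $B=c-B$. Choose $y\in B$ and
$z\in B\setminus\{y,c-y\}$, and put $x=y+z-c\ne0$. Consider the pairs
\begin{align*}
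(B_1,C_1)&=\bigl(B\cap(B+x),\ C\cup(C-x)\bigr),\\
(B_2,C_2)&=\bigl(B\cup(B+x),\ C\cap(C-x)\bigr).
\end{align*}
Their sumsets lie in $B+C$, and their sizes add up to $2(|B|+|C|)$. The
reflection $s\mapsto c+x-s$ exchanges $B$ and $B+x$, so $B_1$ and $B_2$ are
centred. In the same way $C_1$ and $C_2$ are centred.

The set $B_1$ contains $y=(c-z)+x$ and $z=(c-y)+x$, so $(B_1,C_1)$ is
admissible. Also $|B_1|<|B|$, because $B+x\ne B$. By the choice of $(B,C)$,
the size of $(B_1,C_1)$ is less than $|B|+|C|$. Hence the size of $(B_2,C_2)$
exceeds $|B|+|C|$. Since $|B_2|\le2|B|-2$, this forces
$|C_2|>|C|-|B|+2\ge2$. So $(B_2,C_2)$ is an admissible pair of greater size
than $(B,C)$, a contradiction.
\end{proof}

\begin{prop}\label{order}
We have $q=m$, and there is $x\ne0$ for which one of the following is true.
\begin{enumerate}
\item $|D|=2k+2$ and $|(D+x)\setminus D|\le1$.
\item $|D|=2k$, the set $D$ is sum-free, and $|(D+x)\setminus D|\le3$.
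\end{enumerate}
\end{prop}

\begin{proof}
Take $(B,C)$ as in Lemma~\ref{atom}, with $B=\{b,b-x\}$. Then $b+C$ misses
both $D$ and $D+x$. Also $|D|\ge\sum h_i=\alpha q$. By Lemma~\ref{pair},
\begin{equation}\label{key}
\lceil\alpha q\rceil\le|D|\le|D\cup(D+x)|\le q+2-2\lceil\alpha q\rceil .
\end{equation}
Write $q=6l+1$. If $\alpha q>2l$, then~\eqref{key} gives $|D|=2l+1$, whereas
$|D|$ is even. Hence
\[
\frac13-\frac1{3q}=\frac{2l}q\ge\alpha>\frac{2k-1}m=\frac13-\frac4{3m}.
\]
So the divisor $m/q$ of $m$ is less than $4$, and $q=m$.

Now $\lceil\alpha m\rceil=2k$, and~\eqref{key} reads
$2k\le|D|\le|D\cup(D+x)|\le2k+3$. It remains to see that $D$ is sum-free when
$|D|=2k$. In that case $\sum_{i\in D}(1-h_i)=2k-\alpha m<1$. The terms are
nonnegative and equal in pairs, so $h_i>\frac12$ for every $i\in D$. Thus $D$
is sum-free by~\eqref{sum}.
\end{proof}

\section{Symmetric subsets of the cyclic group}\label{scyclic}

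\begin{lem}\label{gen}
The element $x$ of Proposition~\ref{order} generates $\Z/m\Z$.
\end{lem}

\begin{proof}
Suppose $H=\langle x\rangle$ is a proper subgroup, so that $|H|\le\kappa m$.
Call a coset of $H$ \emph{partial} if it meets $D$ but is not contained in
$D$. Every partial coset contains an element of $(D+x)\setminus D$, so there
are at most three of them. If there are at most two, then
\[
|D+H|\le2k+2+2(|H|-1)<\bigl(\tfrac13+2\kappa\bigr)m
<\bigl(\tfrac12+\kappa\bigr)m .
\]
If there are three, then $D$ is sum-free. Negation fixes one of the three,
which must be $H$ since $m$ is odd. A sum-free set meeting $H$ contains no
whole coset of $H$, so $|D+H|=3|H|<m/2$. Both cases
contradict~\eqref{minimal}.
\end{proof}

Multiplying $f$ by a unit, we may now assume that $x=1$.

\begin{prop}\label{cyclic}
For some $c\in\{1,2,3\}$ the set $c\cdot D=\{cd:d\in D\}$ lies in $W$.
Consequently~\eqref{inW} holds for the direction $cf$.
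\end{prop}

\begin{proof}
Regard $D$ as a subset of $[1,m-1]$, invariant under $i\mapsto m-i$. The
number of its maximal intervals is $|(D+1)\setminus D|$. If there is just
one, then $D\subset W$ because $|D|\le2k+2$. Otherwise we are in the second
case of Proposition~\ref{order}, and
\[
D=[a,b]\cup[3k+1-v,3k+v]\cup[m-b,m-a],
\]
where $a=\min D$, $v\ge0$ and $u:=b-a+1=k-v\ge1$. If $a\ge2k$, then
$D\subset W$. So let $a\le2k-1$.

As $D=-D$ is sum-free, no three of its elements add up to $m$. Thus
$m\notin[3a,3b]$, and so $b\le2k$. Also $a$ is not a difference of two
elements of $D$, so
\begin{equation}\label{abound}
a\ge u\qquad\text{and}\qquad a\ge2v .
\end{equation}

\noindent{\bf Case 1:} $v=0$. Then $u=k$, so $[a,b]\subset[k,2k]$. By
symmetry $2\cdot D\subset W$.

\medskip
\noindent{\bf Case 2:} $v>0$. The sumset $[2a,2b]$ misses the middle interval
of $D$. Adding $a\le2k-1$ and $a\le2k+1-u$ gives $2a\le3k+v$, so we must have
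$2b\le3k-v$. By~\eqref{abound}, $b\ge2u-1$ and $b\ge k+v-1$. Hence
\begin{gather*}
3a\ge2u+2v=2k,\qquad 3b=4b-b\le(6k-2v)-(2u-1)=4k+1,\\
2(k+v-1)\le3k-v,\quad\text{that is,}\quad 3v\le k+2 .
\end{gather*}
The first line shows that multiplication by $3$ sends the two outer intervals
into $W$. It sends the middle interval into $[3k+2-3v,3k-1+3v]$, which lies
in $W$ by the second line.
\end{proof}

\section{Groups of exponent seven}\label{sseven}

\begin{prop}\label{seven}
If $m=7$, there is a direction $f$ of order $7$ with
$f(A)\subset W=\{2,3,4,5\}$.
\end{prop}

\begin{proof}
Here $\kappa=\frac17$ and $\alpha>0.2856$. Take the direction $f$ of
Lemma~\ref{special}, and put $w_i=1-\cos(2\pi i/7)$. Then
\[
\sum_i\alpha_i>1.99,\qquad
\sum_iw_i\alpha_i=7(\alpha+\lambda)\ge\frac{7\alpha}{1-\alpha}>2.798 .
\]
We have $w_0=0$, $w_{\pm1}<0.38$, $w_{\pm2}<1.224$ and $w_{\pm4}<1.902$. If
no fibre were large, \eqref{flat} would give
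\begin{align*}
w_1\alpha_1+w_2\alpha_2+w_4\alpha_4
&\le0.38(2\alpha_4+\alpha_1)+0.612(2\alpha_2+\alpha_4)+0.53\,\alpha_4\\
&\le0.992\cdot\tfrac87+0.265<1.399 .
\end{align*}
The same bound would hold for the indices $-1,-2,-4$, a contradiction.

So some fibre is large. By (F1) it is not the fibre over $0$, and after
multiplying $f$ by a unit we have $\alpha_3>\frac12$. Then (F1), applied to
$0+3=3$ and $3+3=6$, gives $\alpha_0=\alpha_6=0$. If $\alpha_1=0$ we are
done, so let $\alpha_1>0$. We claim that
\[
\alpha_2+\alpha_3+\alpha_5\le\tfrac87 .
\]
This is (F2) if $\alpha_2\alpha_5>0$, and otherwise it follows from (F1)
applied to $1+2=3$ or to $3+5=1$. Hence
$\alpha_1+\alpha_4>1.99-\frac87>0.8$, and so
$\alpha_1+\alpha_3+\alpha_4>\frac87$. By (F2), $\alpha_4=0$. Now
$\alpha_1+\alpha_3>1$, and (F1), applied again to $1+2=3$ and $3+5=1$, gives
$\alpha_2=\alpha_5=0$. Thus $f(A)=\{1,3\}$, and the direction $3f$ maps $A$
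onto $\{2,3\}$.
\end{proof}

\section{Sum-free sets in a general group of type III}\label{sgeneral}

The sum of two integers from $[2k,4k+1]$ lies in $[4k,8k+2]$. So, up to the
order of the summands, the only solutions of $i+j=s$ in $W$ are
\begin{equation}\label{rel}
\begin{aligned}
2k+2k&=4k, &\qquad (4k+1)+(4k+1)&=2k+1,\\
2k+(2k+1)&=4k+1, & (4k+1)+4k&=2k .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{cyclic} and~\ref{seven} give a direction of order $m$
satisfying~\eqref{inW}. For any such direction,
\[
\delta=(1-\alpha_{2k}-\alpha_{4k})+(1-\alpha_{4k+1}-\alpha_{2k+1})
+\sum_{i=2k+2}^{4k-1}(1-\alpha_i).
\]
All the terms are nonnegative, the first two by (F1) and the first line
of~\eqref{rel}. So $\delta\ge0$ and every term is at most $\delta$, which
proves (1), (2) and (3). No element of $[2k+2,4k-1]$ occurs in~\eqref{rel}.
Hence $A\cup f^{-1}([2k+2,4k-1])$ is sum-free, which proves (4).
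\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Write $A\cap f^{-1}(i)=X_i\times\{i\}$, and put $X=X_{2k}$, $Y=X_{4k+1}$.
Since $\delta=0$, we have $X_i=S$ for $i\in[2k+2,4k-1]$, and
$|X_{4k}|=|S|-|X|$. But $X_{4k}\subset(X+X)^c$ and $|X+X|\ge|X|$. So
$X_{4k}=(X+X)^c$ and $|X+X|=|X|$. If $b\in X$, then $J=X-b$ contains $0$ and
$|J+J|=|J|$, whence $J+J=J$ and $J$ is a subgroup. Thus $X$ is empty or a
coset. The same argument applies to $Y$ and $X_{2k+1}$, and so $A=A(X,Y)$.

Whenever each of $X,Y$ is empty or a coset, $A(X,Y)$ has density $2k/m$.
By~\eqref{rel} it is sum-free if and only if
\[
Y-X\subset Y+Y\qquad\text{and}\qquad X-Y\subset X+X .
\]
These conditions hold if $X$ or $Y$ is empty. As $-A(X,Y)=A(-Y,-X)$, this
gives (1) and (2). If both are cosets, then $Y+Y=y+Y$ for every $y\in Y$, so
the first condition says $-X\subset Y$. Likewise the second says
$-Y\subset X$. Together they say $Y=-X$, which gives (3).
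\end{proof}

\section{Remarks}\label{srem}

For $m>10^4$ the hypothesis of Theorem~\ref{main} is
$\alpha(A)>\mu(G)-\frac1m$, and equality cannot be allowed.

\medskip
\noindent{\bf Example:} Let $m>10^4$, let $f$ be a direction of order $m$,
and let $E=[2k-1,4k-3]$. Then $A=f^{-1}(E)$ is sum-free of density
$\mu(G)-\frac1m$. Suppose that $g(A)\subset W$ for a direction $g$ of order
$m$. As $W$ contains no coset of a nontrivial subgroup, $g$ vanishes on
$\ker f$, and so $g=cf$ for a unit $c$. Since $|W|<m/2$, the set
$c\cdot E\subset W$ is an arithmetic progression of integers. It has $2k-1$
terms, which forces $c=\pm1$. But $\pm(2k-1)\notin W$, so no such $g$ exists.

\medskip
It is also shown in~\cite{BP} that, for $J\ne S$, a set $A$ of the form (2)
or (3) in Theorem~\ref{class} lies in no inverse image of a sum-free subset
of a cyclic quotient. We recall the reason. Such an inverse image would equal
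$A$, so the stabiliser of $A$ would have index at most $m$. However, $f(A)$
is a proper interval of $\Z/m\Z$ and has trivial stabiliser. The stabiliser
of $A$ therefore lies in $S$, and hence in $J$, whose index exceeds $m$.

\end{document}
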